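\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[small]{caption}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\free}{\overline{\mathrm{MMS}}}
\newcommand{\up}[1]{#1^{\uparrow}}

\title{Land Division with Separation:\\ Linear Ordinal Maximin Share Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of a rectangular estate among $n$ agents who must receive rectangular plots at a prescribed distance from one another. The best known guarantee gives every agent her $1$-out-of-$k$ maximin share with $k$ exponential in $n$, while the best known lower bound on $k$ is $n+1$. We show that the correct order is linear: $k=7n-6$ suffices, and $k\ge\lfloor(4n-1)/3\rfloor$ is necessary. The guarantee holds even if the shares are computed with parts of arbitrary shape, and for $k=12n-10$ an allocation can be found with polynomially many queries. We also obtain a linear bound for boxes in every fixed dimension, with a constant that does not depend on the permitted aspect ratio.
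\end{abstract}

\section{Introduction}

Land is one of the original motivations for the theory of fair division. If every shape were acceptable, an estate could be treated as a one-dimensional cake and sliced into parallel strips, giving each of $n$ agents at least $1/n$ of her total value \citep{DS61}. In practice, plots need a usable shape, and neighboring plots often have to be kept apart by a road, a firebreak, or a buffer between crops.

\citet{Land} introduced a model with both features. In its main version, the estate and the plots are axis-aligned rectangles, and any two plots must be at distance at least $s$. No fraction of the total value can then be promised, since all agents may care only about the same small spot. The benchmark is instead the \emph{$1$-out-of-$k$ maximin share} \citep{Budish}: what an agent can secure by marking $k$ separated plots and taking the worst of them. The basic question is to find the smallest $k=K(n)$ for which all $n$ agents can always receive this share.

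On an interval, the answer is $n$ \citep{Gap}, and the same is true on every forest \citep{Graph}. In the plane, it is not obvious that the answer is finite. \citet{Land} proved that it is, and obtained the general bounds
\[
n+1\;\le\;K(n)\;\le\;17\cdot 2^{n-3},
\]
together with better estimates for small $n$, such as $K(2)=3$. To our knowledge, this exponential gap has remained open. A linear bound was known for rectangles of aspect ratio at most $r$, namely $(2\lceil r\rceil+2)n-(3\lceil r\rceil+2)$, but it grows without bound as $r$ increases.

\subsection{Our Contributions}

In Section~\ref{sec:plane}, we determine the order of growth of $K(n)$ by proving that
\[
\left\lfloor\frac{4n-1}{3}\right\rfloor\;\le\;K(n)\;\le\;7n-6.
\]
The upper bound holds against a stronger benchmark: an agent may compute her share using parts of any shape, even disconnected ones, and she still receives a single rectangle. The lower bound shows that, unlike on a forest, $n+o(n)$ parts are not enough. We then give an algorithm that guarantees the $1$-out-of-$(12n-10)$ share using $O(n^5)$ cut and evaluation queries. It needs no advance knowledge of the shares and incurs no approximation error. The algorithms of \citet{Land} either take maximin partitions as input or approximate them by guillotine partitions, at a further loss.

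Our starting point is the proof of \citet{Graph} for forests. They find a \emph{good} piece, one that satisfies some agent and, together with its buffer, destroys at most one part of every other agent. They allocate it and recurse. In the plane, no part of any maximin partition need be good, because one agent's parts may be horizontal strips that cross all the vertical strips of another. We recover the argument with two changes. First, we count destroyed parts \emph{fractionally}, so that a plot can be assembled from fragments of many parts. Second, we charge a piece also for the corners that it adds to the remaining land. A diagonal sweep then always finds a piece that costs each agent at most seven units.

In Section~\ref{sec:boxes}, we turn to boxes in $\R^d$ of aspect ratio at most $r$, where $1\le r\le\infty$. We show that $k=2^{O(d)}n$ suffices for every $r$, and that a factor exponential in $d$ is necessary for large $n$. In particular, on rectangular land, the dependence on $r$ in the earlier linear bound can be removed, although our constant is large.

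\subsection{Additional Related Work}

\citet{Square} studied the allocation of squares and fat rectangles without separation, measuring fairness by a fraction of the total value. From their staircase procedure we borrow the ideas of keeping the remaining land in the form of a staircase, selecting pieces by taxicab distance from the origin, and comparing the remaining value with the number of corners. The additional difficulty here is the buffer, which may be worth far more than the piece that it surrounds.

The bound of \citet{Land} for fat rectangles is proved by selecting one whole part from each partition, that is, a \emph{rainbow independent set} \citep{ABKK}. That method allows land of any shape, but, as they show, it gives no finite bound for arbitrary rectangles. Our lower bound follows theirs in placing small pools of value around a cycle. It also gives partial progress on their open question about rainbow independent sets of squares. Other tools are credited where they are used.

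\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$ for the set of agents. A \emph{box} in $\R^d$ is a product of $d$ compact intervals of positive length; for $d=2$ we call it a \emph{rectangle}. A box is \emph{$r$-fat} if its longest side is at most $r$ times its shortest side, so every box is $\infty$-fat. Two sets \emph{overlap} if their intersection has positive volume. Distances and diameters refer to the $\ell_\infty$ norm.

The land is a box $L=[0,a_1]\times\dots\times[0,a_d]$. Agent $i$ has a nonnegative integrable density that vanishes outside $L$, and $v_i(Z)$ denotes its integral over $Z$. We are given a parameter $s>0$, and we call sets \emph{$s$-separated} if their pairwise distances are at least $s$. An \emph{allocation} assigns $s$-separated subsets of $L$ to the agents. A \emph{$k$-partition} consists of $k$ nonempty, compact, $s$-separated subsets of $L$, called its \emph{parts}; they need not cover $L$.

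\begin{definition}
Given a family $U$ of usable pieces, the \emph{$1$-out-of-$k$ maximin share} $\mms_i^k(U)$ is the supremum of $\min_{h\in[k]}v_i(P_h)$ over all $k$-partitions $\{P_1,\dots,P_k\}\subseteq U$, or $0$ if there are none. When $U$ consists of all compact sets, we write $\free_i^k$ and call it the \emph{shape-free share}.
\end{definition}

Shares are nonincreasing in $k$, and $\mms_i^k(U)\le\free_i^k$ for every $U$. Let $K_d(n,r)$ be the smallest $k$ such that every instance with $n$ agents in $\R^d$ has an allocation of $r$-fat boxes that gives each agent her $1$-out-of-$k$ share with respect to $r$-fat boxes. Thus $K(n)=K_2(n,\infty)$. In our positive results we ignore agents whose share is zero.\footnote{If such an agent should nevertheless receive a plot, she can copy the valuation of an agent whose share is positive.}

A \emph{weight} is a finite measure given by a density that vanishes outside $L$. The next lemma provides our fractional count of parts.

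\begin{lemma}\label{lem:weight}
Let $U$ consist of all compact sets of diameter at most $\Lambda$, where $0<\Lambda\le\infty$, and suppose that $\tau_i:=\mms_i^k(U)>0$. Then some $k$-partition $\{P_1,\dots,P_k\}\subseteq U$ attains this share, and the weight
\[
w_i(Z):=\sum_{h=1}^k\frac{v_i(Z\cap P_h)}{v_i(P_h)}
\]
has the following properties:

(a) $w_i(L)=w_i(P_1\cup\dots\cup P_k)=k$.

(b) $v_i(Z)\ge\tau_i\, w_i(Z)$ for every measurable set $Z$.

(c) $w_i(Q)\le 1$ for every box $Q$ of diameter at most $s$.
\end{lemma}

\begin{proof}
Take a sequence of partitions approaching the supremum, and pass to a subsequence in which each of the $k$ parts converges in the Hausdorff metric. The limits $P_1,\dots,P_k$ are compact, are $s$-separated, and have diameter at most $\Lambda$. The $\varepsilon$-neighborhood of $P_h$ eventually contains the approximating parts, so it is worth at least $\tau_i$. Letting $\varepsilon\to0$ gives $v_i(P_h)\ge\tau_i$.

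Properties (a) and (b) follow because the parts are disjoint. For (c), any two interior points of $Q$ are at distance less than $s$, so the interior of $Q$ meets at most one part.
\end{proof}

\section{Arbitrary Rectangles}\label{sec:plane}

Throughout this section, $d=2$. We begin with a negative result, which applies whatever shapes the agents are allowed to receive.

\begin{proposition}\label{prop:lower}
Let $n\ge2$ and $k=n-1+\lfloor(n-1)/3\rfloor$. There is an instance in which every agent has a $k$-partition into squares of value $1$, but every allocation gives some agent value $0$. Hence $K_2(n,r)\ge\lfloor(4n-1)/3\rfloor$ for all $r\in[1,\infty]$.
\end{proposition}

\begin{proof}
Let $\delta=1/(4n)$, $\eta=\delta/4$, and $s=2-\eta$. For agent $i$, put $t_i=i\delta\le1/4$ and define four points, with labels in $\Z_4$:
\[
z^i_0=(t_i,-t_i),\quad z^i_1=(2+t_i,1+t_i),\quad z^i_2=(1-t_i,3+t_i),\quad z^i_3=(-1-t_i,2-t_i).
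\]
The points of a single agent are at pairwise distance at least $2$. For any $i,i'$ and $u$, the two coordinates of $z^{i'}_{u+1}-z^i_u$ have absolute values $2-(t_i-t_{i'})$ and $1+t_i+t_{i'}\le3/2$, in some order. Also, $\dist(z^i_u,z^{i'}_u)\le1/4$. Therefore
\begin{equation}\label{eq:conflict}
\dist(z^i_u,z^{i'}_{u'})\le2-\delta\qquad\text{whenever } i>i' \text{ and } u'\in\{u,u+1\}.
\end{equation}

Around each point $z^i_u$, place a square of side $\eta$ over which agent $i$ spreads value $1$. Call these squares \emph{pools}, and call the collection of all $4n$ pools a \emph{gadget}. The four pools of each agent are $s$-separated. In the situation of (\ref{eq:conflict}), any two points of the corresponding pools are at distance at most $2-\delta+\eta<s$.

Suppose that four agents obtain positive value from one gadget. The piece of each then meets one of her own pools. By (\ref{eq:conflict}), these pools have distinct labels; let $i_u$ be the agent with label $u$. Since the labels are cyclic, $i_u>i_{u+1}$ for some $u$, and (\ref{eq:conflict}) contradicts separation. So a gadget gives positive value to at most three agents.

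Now take $g=\lfloor(n-1)/3\rfloor$ gadgets and $n-1-3g$ further squares of side $\eta$, each worth $1$ to every agent. Place them far apart in a square land with no other value. Each agent has $4g+(n-1-3g)=k$ separated squares of value $1$, while at most $3g+(n-1-3g)=n-1$ agents can obtain positive value.
\end{proof}

Replacing each of the small squares by a concentric square of side $2$ gives $n$ families of $k$ non-overlapping squares with no rainbow independent set. This raises the lower bound on the rainbow independent set number of squares from $n+1$ \citep{Land} to $\lfloor(4n-1)/3\rfloor$ for $n\ge7$.

Our main result matches Proposition~\ref{prop:lower} up to a constant factor.

\begin{theorem}\label{thm:main}
For any rectangular land, any $s>0$, and any $n$ agents, there is an allocation in which every agent $i$ receives a rectangle of value at least $\free_i^{7n-6}$. In particular, $K(n)\le7n-6$.
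\end{theorem}

\subsection{Cutting Staircases}

We compare points coordinatewise. Write $\up{c}=\{z:z\ge c\}$ and $[c,p]=\{z:c\le z\le p\}$, and call $p_x+p_y$ the \emph{level} of the point $p=(p_x,p_y)$. A \emph{staircase} is a nonempty finite union of sets $\up{c}$ with $c\ge(0,0)$. Its \emph{corners} are its minimal points.

We will allocate rectangles $[c,p]$, where $c$ is a corner of the staircase $F$ that is still available. After such a step, we keep only
\[
F_p:=\{z\in F:\ z_x\ge p_x+s\ \text{ or }\ z_y\ge p_y+s\}.
\]
Every point of $F_p$ is at distance at least $s$ from $[c,p]$. Of the four $s\times s$ squares having $p$ as a vertex, omit the lower left one; the union of the other three is the \emph{hook} at $p$. See Figure~\ref{fig:stair}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[blue!15] (2.2,1) rectangle (4,3.5);
\draw[fill=gray!35] (3,3.5) rectangle (4,4.5);
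\draw[fill=gray!35] (4,3.5) rectangle (5,4.5);
\draw[fill=gray!35] (4,2.5) rectangle (5,3.5);
\draw[very thick] (0,6.2)--(0,5.5)--(1,5.5)--(1,2)--(2.2,2)--(2.2,1)--(6,1)--(6,0)--(7.4,0);
\draw[very thick,dashed] (1,4.5)--(5,4.5)--(5,1);
\draw[dotted,thick] (1.6,5.9)--(7,0.5);
\fill (2.2,1) circle (2.5pt) node[below left] {$c$};
\fill (4,3.5) circle (2.5pt) node[below left] {$p$};
\fill (3,4.5) circle (2.5pt) node[above right] {$p^-$};
\fill (5,2.5) circle (2.5pt) node[above right] {$p^+$};
\end{tikzpicture}
\caption{Allocating $[c,p]$ removes the part of the staircase below and to the left of the dashed line. Apart from the gray hook, this part is covered by rectangles that run from a corner to one of $p^-$, $p$, $p^+$. These three points have the same level.}
\label{fig:stair}
\end{figure}

We state the argument with two parameters $\alpha,\beta>0$, so that it can be reused for the algorithm; for Theorem~\ref{thm:main}, they will be $1$ and $3$. Suppose that each agent $i$ has a weight $w_i$ and, for each point $c\ge(0,0)$, a closed and possibly empty set $B_i(c)\subseteq\up{c}$ of \emph{bids}, such that:
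\begin{itemize}
\item[(H)] Every hook has weight at most $\beta$.
\item[(B)] If $w_i([c,p'])\ge\alpha$, then there is a bid $p\in B_i(c)$ with $p\le p'$.
\end{itemize}
If $F$ has $m$ corners, the \emph{surplus} of agent $i$ in $F$ is $w_i(F)-\alpha m$. A bid $p$ at a corner of $F$ is \emph{good} if $F_p$ is a staircase and passing from $F$ to $F_p$ lowers the surplus of every remaining agent by at most $4\alpha+\beta$.

\begin{lemma}\label{lem:good}
Assume (H) and (B). Among all bids of the remaining agents at the corners of a staircase $F$, any bid $p$ of minimum level is good.
\end{lemma}

\begin{proof}
Let $q=p+(s,s)$. Let $J$ be the set of corners $c$ of $F$ with $c_x<q_x$ and $c_y<q_y$, and let $j=|J|$. The corner at which $p$ was bid belongs to $J$, so $j\ge1$. Put $x_0=\min_{c\in J}c_x$ and $y_0=\min_{c\in J}c_y$. Let $m$ be the number of corners of $F$, and fix a remaining agent $i$.

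\begin{claim}\label{cl:corners}
$F_p$ is a staircase, and each of its corners is $(x_0,q_y)$, $(q_x,y_0)$, or a corner of $F$ outside $J$. In particular, it has at most $m-j+2$ corners.
\end{claim}

\begin{proof}
For a corner $c\notin J$, the set $\up{c}$ is kept entirely. For $c\in J$, what is kept of $\up{c}$ is $\up{(c_x,q_y)}\cup\up{(q_x,c_y)}$. The union of the latter sets over $J$ is $\up{(x_0,q_y)}\cup\up{(q_x,y_0)}$.
\end{proof}

\begin{claim}\label{cl:light}
If $c$ is a corner of $F$ and $z$ has the same level as $p$, then $w_i([c,z])\le\alpha$.
\end{claim}

\begin{proof}
Otherwise, since $w_i$ has a density, we can move $z$ slightly down while keeping the weight at least $\alpha$. By (B), agent $i$ then has a bid at $c$ of smaller level than $p$, a contradiction.
\end{proof}

\begin{claim}\label{cl:loss}
$w_i(F\setminus F_p)\le(j+2)\alpha+\beta$.
\end{claim}

\begin{proof}
Let $D$ be the part of $F\setminus F_p$ outside the hook at $p$. Every $z\in D$ satisfies $c\le z\le q$ for some $c\in J$. Draw the vertical lines through the corners in $J$, together with the lines $x=p_x-s$ and $x=p_x$. At most $j+1$ of these lines pass through the interior of the band $x_0\le x\le q_x$, so they cut it into at most $j+2$ open strips. The lines themselves have weight zero.

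Fix one strip $S$, and let $c$ be the lowest corner in $J$ that lies to the left of $S$. Then $z\ge c$ for all $z\in D\cap S$. There are three possible positions for $S$.
\begin{itemize}
\item If $S$ lies to the left of $x=p_x-s$, then every $z\in D\cap S$ satisfies $z\le p^-:=p+(-s,s)$.
\item If $S$ lies between $x=p_x-s$ and $x=p_x$, then $z\le p$, because $z$ is outside the hook.
\item If $S$ lies to the right of $x=p_x$, then $z\le p^+:=p+(s,-s)$, for the same reason.
\end{itemize}
The points $p^-,p,p^+$ have the same level, so $w_i(D\cap S)\le\alpha$ by Claim~\ref{cl:light}. Summing over the strips and applying (H) to the hook proves the claim.
\end{proof}

By Claims~\ref{cl:corners} and~\ref{cl:loss}, the surplus of agent $i$ falls by at most $(j+2)\alpha+\beta+(2-j)\alpha=4\alpha+\beta$.
\end{proof}

Lemma~\ref{lem:good} suggests the following procedure, which we call the \emph{sweep}. Start with $F=\up{(0,0)}$. In each round, choose a remaining agent $i$, a corner $c$ of $F$, and a bid $p\in B_i(c)$ so that the level of $p$ is minimum. Give $[c,p]\cap L$ to agent $i$, remove her, and replace $F$ by $F_p$.

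\begin{lemma}\label{lem:sweep}
Assume (H) and (B). If there are at most $n$ agents and $w_i(L)\ge(4n-3)\alpha+(n-1)\beta$ for each of them, then the sweep serves every agent, and the allocated pieces are $s$-separated.
\end{lemma}

\begin{proof}
The initial surplus of agent $i$ is $w_i(L)-\alpha\ge(n-1)(4\alpha+\beta)$. As long as she remains, at most $n-1$ rounds have taken place, so her surplus is nonnegative by Lemma~\ref{lem:good}. Since $F$ is the union of the sets $\up{c}$ over its corners, some corner satisfies $w_i(\up{c})\ge\alpha$. As $L$ is bounded, (B) gives her a bid at that corner. A bid of minimum level exists because each $B_i(c)$ is a closed subset of $\up{c}$. Thus the sweep continues until nobody remains. Finally, all pieces allocated after $[c,p]\cap L$ lie in $F_p$, which gives separation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau_i=\free_i^{7n-6}$, and take $w_i$ from Lemma~\ref{lem:weight} with $\Lambda=\infty$. Let $B_i(c)$ be the closed set of all $p\ge c$ with $v_i([c,p])\ge\tau_i$. By Lemma~\ref{lem:weight}(b), condition (B) holds with $\alpha=1$, and by Lemma~\ref{lem:weight}(c), condition (H) holds with $\beta=3$. Since $w_i(L)=7n-6=(4n-3)+3(n-1)$, Lemma~\ref{lem:sweep} applies. The piece of agent $i$ is an intersection of two rectangles and is worth at least $\tau_i>0$, so it is a rectangle.
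\end{proof}

\subsection{Cutting with Queries}

We now access the valuations only through queries, adapting the model of \citet{RW} to rectangles, as was also done by \citet{Land}. Given a rectangle $R\subseteq L$, an \emph{evaluation query} returns $v_i(R)$. Given also $\lambda\in[0,v_i(R)]$, a vertical (or horizontal) \emph{cut query} returns a line such that the part of $R$ to its left (or below it) is worth $\lambda$.

The preceding proof uses the exact shares and minimizes over infinitely many bids. We replace each share by an upper bound that is easy to compute, namely the truncated proportional share of \citet{BEF} with grid cells as the items, and we restrict the bids to finite sets.

\begin{theorem}\label{thm:queries}
An allocation in which every agent $i$ receives a rectangle of value at least $\free_i^{12n-10}$ can be found using $O(n^5)$ queries, regardless of $s$.
\end{theorem}

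\begin{proof}
Let $k=12n-10$. Divide $L$ into \emph{cells} by a square grid of spacing $s$; cells at the boundary may be smaller. We construct a threshold, a weight, and bids for each agent $i$ separately.

\underline{Step 1: the threshold.}
For a set $H$ of $h<k$ cells, let $L_H$ be the union of the other cells, and put $\tau(H)=v_i(L_H)/(k-h)$. A cell overlaps at most one part of any $k$-partition, so at least $k-h$ parts lie in $L_H$ up to a null set. Hence $\tau(H)\ge\free_i^k$.

Start with $H=\emptyset$. While some cell outside $H$ is worth more than $\tau(H)$, add it to $H$. No such cell exists when $h=k-1$, so the process stops with $h<k$. Let $\tau_i$ be the final value of $\tau(H)$. Each addition decreases $\tau(H)$, so the cells in the final set $H$ are worth more than $\tau_i$, and all other cells are worth at most $\tau_i$. If $\tau(H)$ ever equals zero, then the agent's share is zero and we ignore her.

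Each iteration needs only $O(k)$ queries. By cutting along both sides of each grid column that contains a cell of $H$, split $L_H$ into at most $3h+1$ rectangles made of whole cells. Evaluate each rectangle, and ask for vertical cuts at all positive multiples of $\tau(H)$ up to its value. There are at most $k$ cuts in total. If a column of one of these rectangles is worth more than $\tau(H)$, then a cut passes through its interior. This leaves at most $k$ candidate columns, of total value at most $k\tau(H)$. Applying the same method to these columns with horizontal cuts leaves at most $k$ candidate cells, which we evaluate.

\underline{Step 2: the weight.}
For the final set $H$, define
\[
w_i(Z)=\frac{v_i(Z\cap L_H)}{\tau_i}+\sum_{Q\in H}\frac{v_i(Z\cap Q)}{v_i(Q)}.
\]
Then $w_i(L)=k$, we have $v_i(Z)\ge\tau_iw_i(Z)$ for all $Z$, and each cell has weight at most $1$. The $2s\times2s$ square containing a hook overlaps at most nine cells. If it overlaps nine, then the lower left one meets it only within the omitted quarter. So (H) holds with $\beta=8$.

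\underline{Step 3: the bids.}
The cells in $H$ and the rectangles forming $L_H$ divide $L$ into fewer than $4k$ rectangles, on each of which $w_i$ is a known multiple of $v_i$. Cut each of them into vertical slices of weight at most $1/(16kn)$, using $O(k^2n)$ queries in total. Let $X_i$ be the set of $x$-coordinates of the vertical sides of all slices. A vertical strip between consecutive elements of $X_i$ overlaps at most one slice of each rectangle, so its weight is less than $1/(4n)$.

Given a point $c$ with $c_y<a_2$, consider each $x\in X_i$ with $x>c_x$. If $[c,(x,a_2)]$ is worth at least $\tau_i$, use a cut query to find $y$ with $v_i([c,(x,y)])=\tau_i$, and put $(x,y)$ in $B_i(c)$. There are no other bids.

We check (B) with $\alpha=1+1/(4n)$. Suppose that $w_i([c,p'])\ge\alpha$, and let $x$ be the largest element of $X_i$ with $x\le p'_x$. The part of $[c,p']$ to the left of $x$ has weight greater than $1$, and hence value greater than $\tau_i$. So $x>c_x$, and there is a bid $(x,y)$ with $y\le p'_y$.

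Since $(4n-3)\alpha+8(n-1)\le12n-10$, Lemma~\ref{lem:sweep} shows that the sweep gives every agent $i$ value $\tau_i$. By Claim~\ref{cl:corners}, bids are needed at no more than $2n-1$ distinct corners. Each corner requires $O(n^3)$ queries per agent, for a total of $O(n^5)$.
\end{proof}

\section{Fat Boxes and Higher Dimensions}\label{sec:boxes}

We now allow any dimension $d\ge2$ and any bound $r\in[1,\infty]$ on the aspect ratio. We first show that the loss in Proposition~\ref{prop:lower} compounds with the dimension. The proof uses the rank method for the capacity of graphs and digraphs \citep{Haemers,CFGLS}.

\begin{proposition}\label{prop:lowerd}
Let $b=\lfloor d/2\rfloor$. If $n>3^b$, then $K_d(n,r)>\frac12(4/3)^b\,n$ for every $r\in[1,\infty]$.
\end{proposition}

\begin{proof}
Keep the notation from the proof of Proposition~\ref{prop:lower}. In a gadget, agent $i$ now has one pool for each label $u\in\Z_4^b$. It is the cube of side $\eta$ centered at $(z^i_{u_1},\dots,z^i_{u_b})$, with a final coordinate $0$ if $d$ is odd. Her $4^b$ pools are $s$-separated. By (\ref{eq:conflict}), if $i>i'$ and $u'-u\in\{0,1\}^b$, then every point of $i$'s pool $u$ is at distance less than $s$ from every point of $i'$'s pool $u'$.

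Let $M$ be the matrix indexed by $\Z_4$ with $M(u,u)=1$, $M(u,u+1)=-1$, and all other entries $0$. Each row sums to zero, so $M$ has rank at most $3$ and $M^{\otimes b}$ has rank at most $3^b$. Moreover, $M^{\otimes b}(u,u')\ne0$ exactly when $u'-u\in\{0,1\}^b$.

Suppose that agents $i_1<\dots<i_m$ obtain positive value from one gadget, and that their pieces meet their pools with labels $u^1,\dots,u^m$. The $m\times m$ matrix with entries $M^{\otimes b}(u^h,u^{h'})$ has ones on the diagonal, and by separation it has zeros whenever $h>h'$. Its rank is therefore $m$, so $m\le3^b$.

Take $g=\lfloor(n-1)/3^b\rfloor\ge1$ gadgets, far apart from each other. Every agent has $4^bg$ separated cubes of value $1$, but some agent must receive value $0$. Since $n\le3^b(g+1)\le2\cdot3^bg$, the bound follows.
\end{proof}

The next theorem complements this bound. Together they give $K_d(n,r)=2^{\Theta(d)}n$ for all sufficiently large $d$ and all $n>3^{\lfloor d/2\rfloor}$. We have not tried to optimize the constant $C_d:=10d\cdot108^d$.

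\begin{theorem}\label{thm:boxes}
For all $d$, $n$, and $r\in[1,\infty]$, we have $K_d(n,r)\le C_dn$. If the land is itself $r$-fat, then there is an allocation in which every agent $i$ receives an $r$-fat box of value at least $\free_i^{C_dn}$.
\end{theorem}

For example, on square land, square plots can compete with parts of arbitrary shape.

Let $\Lambda=\min\{r\min_ea_e,\ \max_ea_e\}$, and put $\ell_j=2^{-j}\Lambda$ for $j\ge0$. A \emph{tile of size $\ell_j$} is a box in $L$ whose side in each direction $e\in[d]$ has length $\min\{\ell_j,a_e\}$. Every tile is $r$-fat, and its diameter equals its size. Every $r$-fat box in $L$ has diameter at most $\Lambda$, and every subset of $L$ of diameter at most $\Lambda$ lies in a tile of size $\Lambda$.

The role of the good piece will be played by a smallest available tile that satisfies some agent. An agent who is never served must then have rejected every tile that stays away from the allocated tiles of at most its own size. The following lemma shows that few such tiles are needed to cover the surroundings of the allocated pieces. Its count of relevant scales is in the spirit of compressed quadtrees and net-trees \citep{HarPeled}.

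\begin{lemma}\label{lem:cover}
Let $O_1,\dots,O_t\subseteq L$ be boxes of diameter at most $3\Lambda$, where $t\ge1$. There is a family of at most $C_dt$ tiles with the following properties:

(a) It covers all but finitely many of the points of $L$ within distance $\Lambda$ of $O_1\cup\dots\cup O_t$.

(b) A tile of size $\ell$ in the family overlaps no box $O_h$ of diameter at most $3\ell$.
\end{lemma}

\begin{proof}
For each box $O_h=\prod_e[o^-_e,o^+_e]$, take the points of $\prod_e\{0,o^-_e,o^+_e,a_e\}$, and let $X$ be the set of all points obtained. Then $|X|\le4^dt$, the set $X$ contains all vertices of the boxes, and it is closed under replacing the $e$-th coordinate of a point by $0$ or $a_e$.

For each $j$, we cover $L$ by a family $\mathcal Q_j$ of tiles of size $\ell_j$. In direction $e$, take the intervals $[m\ell_j,(m+1)\ell_j]\subseteq[0,a_e]$ with $m\in\Z$, together with $[\max\{0,a_e-\ell_j\},a_e]$. Let $\mathcal Q_j$ consist of all products of such intervals. An interval of length $24\ell_j$ meets at most $27$ of the intervals in any one direction, so
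\begin{equation}\label{eq:local}
\text{every point is within distance $12\ell_j$ of at most $27^d$ tiles of $\mathcal Q_j$.}
\end{equation}
For $Q\in\mathcal Q_j$, let $X(Q)$ be the set of points of $X$ within distance $4\ell_j$ of $Q$. Let $H(Q)$ be the bounding box of $X(Q)$, which may be degenerate or empty.

\begin{claim}\label{cl:outside}
For each $Q\in\mathcal Q_j$, the set $Q\setminus H(Q)$ can be covered by at most $2d$ tiles that satisfy (b).
\end{claim}

\begin{proof}
Write $\ell=\ell_j$. If $X(Q)=\emptyset$, then $Q$ meets no box $O_h$ of diameter at most $3\ell$, and we take $Q$ itself. Otherwise, write $H(Q)=\prod_e[h^-_e,h^+_e]$. Each $z\in Q\setminus H(Q)$ satisfies $z_e>h^+_e$ or $z_e<h^-_e$ for some $e$. We use one tile for each of these $2d$ conditions that occurs in $Q$. By symmetry, consider the condition $z_e>h^+_e$.

Let $[q^-,q^+]$ be the side of $Q$ in direction $e$, so that $q^+>h^+_e$. We have $a_e>q^++4\ell$. Otherwise, replacing the $e$-th coordinate of a point of $X(Q)$ by $a_e$ would give a point of $X(Q)$, whence $h^+_e=a_e\ge q^+$. Translate $Q$ in direction $e$ by $\max\{0,h^+_e-q^-\}\le\ell$. The result $T$ lies in $L$, so it is a tile. It covers $\{z\in Q:z_e>h^+_e\}$ and does not overlap $H(Q)$.

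If a box $O_h$ of diameter at most $3\ell$ meets $T$, then all its vertices are within distance $4\ell$ of $Q$. Hence $O_h\subseteq H(Q)$, and $O_h$ does not overlap $T$.
\end{proof}

Call $Q\in\mathcal Q_0$ \emph{critical} if it is within distance $4\Lambda$ of $X$. For $j\ge1$, call $Q\in\mathcal Q_j$ \emph{critical} if there are $z\in Q$ and $x,y\in X$ such that $x$ and $y$ are within distance $10\ell_j$ of $z$ and $\dist(x,y)>4\ell_j$.

\begin{claim}\label{cl:critical}
Every point $z\in L\setminus X$ within distance $4\Lambda$ of $X$ lies in $Q\setminus H(Q)$ for some critical $Q$.
\end{claim}

\begin{proof}
For each $j$, choose $Q_j\in\mathcal Q_j$ containing $z$. Since $z\notin X$, the set $X(Q_j)$ is empty for large $j$. Let $j$ be the smallest index with $z\notin H(Q_j)$. If $j=0$, then $Q_j$ is critical.

Suppose that $j\ge1$, so $z\in H(Q_{j-1})$. All points of $X(Q_{j-1})$ are within distance $5\ell_{j-1}=10\ell_j$ of $z$. If $Q_j$ is not critical, then $X(Q_{j-1})$ has diameter at most $4\ell_j$, and so does its bounding box. This box contains $z$, so $X(Q_{j-1})\subseteq X(Q_j)$. It follows that $z\in H(Q_j)$, a contradiction.
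\end{proof}

\begin{claim}\label{cl:count}
There are at most $5\cdot27^d|X|$ critical tiles.
\end{claim}

\begin{proof}
By (\ref{eq:local}), at most $27^d|X|$ critical tiles belong to $\mathcal Q_0$. For the others, order $X$ by farthest-first traversal \citep{Gonzalez}: start anywhere, and repeatedly append a point farthest from those already listed. Let $\rho(x)$ be the distance from $x$ to the set of its predecessors, with $\rho=\infty$ for the first point. These numbers are nonincreasing along the order. For every $\lambda>0$, the points with $\rho>\lambda$ therefore form a prefix, and by the choice of the next point, every point of $X$ is within distance $\lambda$ of this prefix.

Let $Q\in\mathcal Q_j$ be critical, with $j\ge1$ and witnesses $z,x,y$. Taking $\lambda=2\ell_j$, we find points $x',y'$ with $\rho>2\ell_j$ within distance $2\ell_j$ of $x,y$, respectively. They are distinct because $\dist(x,y)>4\ell_j$, and both are within distance $12\ell_j$ of $z$. The later of the two thus satisfies $2\ell_j<\rho\le24\ell_j$. Charge $Q$ to this point. A given point satisfies these inequalities for at most four values of $j$, so by (\ref{eq:local}) it is charged at most $4\cdot27^d$ times.
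\end{proof}

Apply Claim~\ref{cl:outside} to every critical tile. By Claim~\ref{cl:count}, this gives at most $2d\cdot5\cdot27^d\cdot4^dt=C_dt$ tiles, all satisfying (b). A point within distance $\Lambda$ of some $O_h$ is within distance $4\Lambda$ of $X$, so Claim~\ref{cl:critical} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Let $k=C_dn$, and take $\tau_i$ and $w_i$ from Lemma~\ref{lem:weight} with diameter bound $\Lambda$. The threshold $\tau_i$ is at least the share with respect to $r$-fat boxes. If $L$ is $r$-fat, then $\Lambda$ is the diameter of $L$ and $\tau_i=\free_i^k$. It therefore suffices to give each agent $i$ a tile worth at least $\tau_i$.

In each round, consider the tiles that are at distance at least $s$ from all allocated tiles and are worth at least $\tau_i$ to some remaining agent $i$. Give one of smallest size to such an agent, and remove her. A smallest size exists because sufficiently small tiles are worth less than $\tau_i$ to each agent $i$. Suppose for contradiction that no such tile is left after $T_1,\dots,T_t$ have been allocated, while some agent $i$ remains. Then $t<n$. Let $O_h$ be the box of points of $L$ within distance $s$ of $T_h$.

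Each of the $k$ parts defining $w_i$ lies in a tile of size $\Lambda$. This tile is worth at least $\tau_i$, so it must be at distance less than $s$ from some $T_h$. Consequently $t\ge1$, and every point of every part is within distance $\Lambda$ of $O_1\cup\dots\cup O_t$.

\underline{Case 1: $s\ge\Lambda$.}
The parts are covered by $t$ cubes of side $5s$. Lemma~\ref{lem:weight}(c) gives $k\le5^dt<C_dn$, a contradiction.

\underline{Case 2: $s<\Lambda$.}
Each $O_h$ has diameter at most $3\Lambda$, so Lemma~\ref{lem:cover} applies. We show that every tile $T$ in the resulting family has $w_i(T)\le1$. Let $\ell$ be its size. If $\ell\le s$, this is Lemma~\ref{lem:weight}(c).

Suppose that $\ell>s$. If $T_h$ has size at most $\ell$, then $O_h$ has diameter at most $3\ell$ and does not overlap $T$. This implies $\dist(T,T_h)\ge s$, since otherwise a nonempty open subset of $T$ would lie in $O_h$. Now consider the first round in which a tile larger than $T$ was chosen, or the moment the procedure stopped if there was no such round. At that time, $T$ was at distance at least $s$ from all allocated tiles and agent $i$ remained. Hence $v_i(T)<\tau_i$, and $w_i(T)<1$ by Lemma~\ref{lem:weight}(b).

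The family covers the parts up to a null set, so $k\le C_dt<C_dn$, again a contradiction.
\end{proof}

\section{Discussion}

We have shown that separation between rectangular plots costs a constant factor in the number of parts defining the maximin share, and that this factor exceeds one. It is natural to ask whether an ordinary vertical moving knife could replace the diagonal sweep. It cannot. Suppose that one agent values only $k$ tiny pools lying in a vertical line, and that another agent stops the knife at distance $s/2$ to their left. The buffer of the first strip then swallows all $k$ pools, however large $k$ is. The diagonal sweep avoids this because, outside the hook, both arms of the buffer lie behind the sweep line, where every agent has already had the chance to claim them.

Theorem~\ref{thm:main} extends to two neighboring models. If the land is convex, we can apply it to a bounding rectangle and intersect the plots with the land, obtaining convex plots with the same guarantee. If separation is measured in the Euclidean norm, then a hook splits into twelve squares of Euclidean diameter less than $s$, and Lemma~\ref{lem:sweep} with $\beta=12$ gives the $1$-out-of-$(16n-15)$ share.

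In contrast to the result for forests, the theorem does not extend to all monotone valuations. Give one agent $k$ separated horizontal strips and another $k$ separated vertical strips crossing all of them, and let each value a piece by the largest fraction of one of her strips that it contains. Both shares equal $1$, and no two separated rectangles achieve them.

Our bounds leave the leading constant undetermined.

\begin{open}
Does $K(n)/n$ converge, and if so, where in $[4/3,7]$ is its limit?
\end{open}

\begin{thebibliography}{99}

\bibitem[Aharoni et~al.(2023)]{ABKK}
R.~Aharoni, J.~Briggs, J.~Kim, and M.~Kim.
Rainbow independent sets in certain classes of graphs.
\emph{Journal of Graph Theory}, 2023.

\bibitem[Babaioff et~al.(2022)]{BEF}
M.~Babaioff, T.~Ezra, and U.~Feige.
On best-of-both-worlds fair-share allocations.
In \emph{Proceedings of WINE}, 2022.

\bibitem[Budish(2011)]{Budish}
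E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Calderbank et~al.(1993)]{CFGLS}
A.~R. Calderbank, P.~Frankl, R.~L. Graham, W.-C.~W. Li, and L.~A. Shepp.
The Sperner capacity of linear and nonlinear codes for the cyclic triangle.
\emph{Journal of Algebraic Combinatorics}, 2:31--48, 1993.

\bibitem[Dubins and Spanier(1961)]{DS61}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 68(1):1--17, 1961.

\bibitem[Elkind et~al.(2021)]{Graph}
E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
Graphical cake cutting via maximin share.
In \emph{Proceedings of IJCAI}, 2021. arXiv:2105.04755.

\bibitem[Elkind et~al.(2022)]{Gap}
E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
Mind the gap: Cake cutting with separation.
\emph{Artificial Intelligence}, 313, 2022.

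\bibitem[Elkind et~al.(2023)]{Land}
E.~Elkind, E.~Segal-Halevi, and W.~Suksompong.
Keep your distance: Land division with separation.
\emph{Computational Geometry}, 113, 2023. arXiv:2105.06669.

\bibitem[Gonzalez(1985)]{Gonzalez}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem[Haemers(1979)]{Haemers}
W.~Haemers.
On some problems of Lov\'asz concerning the Shannon capacity of a graph.
\emph{IEEE Transactions on Information Theory}, 25(2):231--232, 1979.

\bibitem[Har-Peled(2011)]{HarPeled}
S.~Har-Peled.
\emph{Geometric Approximation Algorithms}.
American Mathematical Society, 2011.

\bibitem[Robertson and Webb(1998)]{RW}
J.~Robertson and W.~Webb.
\emph{Cake-Cutting Algorithms: Be Fair if You Can}.
A~K Peters, 1998.

\bibitem[Segal-Halevi et~al.(2017)]{Square}
E.~Segal-Halevi, S.~Nitzan, A.~Hassidim, and Y.~Aumann.
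Fair and square: Cake-cutting in two dimensions.
\emph{Journal of Mathematical Economics}, 70:1--28, 2017.

\end{thebibliography}

\end{document}
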